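# Divisibility of spheres: three generic rotations, and measurable divisions of $S^2$

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $d,r\ge2$ and $\gamma_1,\dots,\gamma_r\in SO(d)$. A *division* of $S^{d-1}$ by these rotations is a set $A$ such that $\gamma_1A,\dots,\gamma_rA$ partition the sphere, with no point omitted or covered twice. A *fractional division* is a function $f\in L^1(S^{d-1})$ with $\sum_i\gamma_if=1$ almost everywhere, where $(\gamma f)(x)=f(\gamma^{-1}x)$. Functions are identified if they agree almost everywhere.

### Previous results

Conley, Grebík and Pikhurko [CGP, Theorem 1.1] proved that if the whole $r$-tuple is generic, then every fractional division in $L^2$ is constant.

The best previous result is due to Grebík, Ikenmeyer and Pikhurko [GIP]. Let $\ell(d,r)$ be the least $\ell$ such that, for every choice of $\gamma_{\ell+1},\dots,\gamma_r$, the tuples $(\gamma_1,\dots,\gamma_\ell)$ admitting a non-constant fractional division form a null set. (By Lemma 4 below, one may replace "null" by "meagre" and $L^1$ by $L^2$.) They proved
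$$\ell(2,r)=1,\qquad 1\le \ell(d,r)\le\lfloor r/2\rfloor,\qquad \ell(d,4)=2\ \text{ for odd }d,$$
and suggested that $\ell(d,r)\le2$ always.

Both papers were motivated by two old questions. With the Axiom of Choice, $S^2$ has a division into $r$ pieces exactly when $r\ge3$ [TW, Theorem 6.6]. Mycielski asked whether Choice can be avoided (see [CGP, §1]). Wagon asked whether, for $r=3$, the pieces can be measurable [TW, Question 5.15]. Measurable divisibility is settled for all $d\ne3$, and [GIP] records it as open on $S^2$ for every $r\ge3$.

### New results

Say that $(\gamma_1,\dots,\gamma_\ell)$ is *generic over the rest* if the following holds: every polynomial that vanishes at this tuple, and has coefficients in the field generated by the entries of $\gamma_{\ell+1},\dots,\gamma_r$, vanishes on all of $SO(d)^\ell$. The remaining rotations are arbitrary. Once they are fixed, the non-generic tuples lie in countably many proper analytic subsets of a connected manifold, so they form a null and meagre set.

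Let $\pi_n$ be the representation of $SO(d)$ on the space $H_n$ of complex spherical harmonics of degree $n$.

**Theorem 1.**

(a) Let $d\ge2$ and $r\ge3$. If $(\gamma_1,\gamma_2,\gamma_3)$ is generic over the rest, then every fractional division is constant.

(b) Let $d\ge3$. If $(\gamma_1,\gamma_2)$ is generic over the rest, then every fractional division is a polynomial of degree at most $C_dr^2$, where $C_d$ depends only on $d$. If $d\in\{3,4\}$, it is constant.

(c) Let $d=3$. If $\gamma_1$ is generic over the rest, then every fractional division is a polynomial. A non-constant one exists if and only if $\sum_{i\ge2}\pi_n(\gamma_i)$ is orthogonal with determinant $-1$ for some $n\ge1$.

A polynomial with values in $\{0,1\}$ is constant on the sphere. So two generic rotations exclude measurable divisions in every dimension $d\ge3$, and one does so on $S^2$.

**Corollary 2.** We have $\ell(d,r)\le3$ for all $d$ and $r$, and $\ell(d,r)\ge2$ for $d\ge3$, $r\ge5$. Moreover, $\ell(3,r)=\ell(4,r)=2$ for all $r\ge4$.

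Without any generic rotation, measurable divisions of $S^2$ do exist.

**Theorem 3.** For every composite $r$, the sphere $S^2$ has a Lebesgue measurable division into $r$ pieces. For every even $r\ge6$ it has a Borel division, which differs from a semialgebraic set by a countable set and is constructed without the Axiom of Choice.

This answers Mycielski's question for even $r\ge6$, and the $r$-piece version of Wagon's question for composite $r$.

Two questions are not settled here. One is whether $\ell(d,r)$ equals $2$ or $3$ when $d\ge5$ and $r\ge6$. The other is measurable divisibility of $S^2$ for odd primes $r$, including Wagon's original case $r=3$.

Sections 2–5 prove Theorem 1 and Corollary 2. Sections 6–8 prove Theorem 3 and can be read independently.

## 2. Reduction to determinants

This reduction is that of [CGP, GIP]. Fix $\gamma_{\ell+1},\dots,\gamma_r$ and put $B_n=\sum_{i>\ell}\pi_n(\gamma_i)$. Call $n\ge1$ *degenerate* if
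$$\Delta_n(g_1,\dots,g_\ell)=\det\big(\pi_n(g_1)+\dots+\pi_n(g_\ell)+B_n\big)$$
vanishes identically on $SO(d)^\ell$.

For $f\in L^1$, let $f_n$ be its component in $H_n$. The map $f\mapsto f_n$ commutes with rotations. The components determine $f$, because polynomials are dense in $C(S^{d-1})$.

**Lemma 4.** If some $n$ is degenerate, then every choice of $\gamma_1,\dots,\gamma_\ell$ admits a non-constant polynomial fractional division. If $(\gamma_1,\dots,\gamma_\ell)$ is generic over the rest, then $f_n=0$ for every fractional division $f$ and every non-degenerate $n\ge1$.

*Proof.* The operator $\sum_{i=1}^r\pi_n(\gamma_i)$ is real. If it is singular, add a non-zero real element of its kernel to the constant $1/r$.

The space $H_n$ has a basis of polynomials with rational coefficients, and $\pi_n(g)p=p\circ g^{T}$. So $\Delta_n$ is a polynomial over the field generated by the entries of the fixed rotations. If $n$ is non-degenerate, genericity gives $\Delta_n(\gamma_1,\dots,\gamma_\ell)\ne0$. Since $\sum_i\pi_n(\gamma_i)f_n=0$, we get $f_n=0$. ∎

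## 3. Three or two generic rotations

We evaluate the determinants at rotations through large imaginary angles.

Let $G$ be a compact connected Lie group with Lie algebra $\mathfrak g$, and let $T$ be a maximal torus with Lie algebra $\mathfrak t$. Let $\pi$ be a finite-dimensional unitary representation of $G$ on $V$ with no non-zero invariant vector, and let $V_0$ be the space of $T$-fixed vectors. Choose $X\in\mathfrak t$ on which no non-zero weight of $V$ vanishes. Then $J=i\,d\pi(X)$ is Hermitian and $\ker J=V_0$.

**Proposition 5.** For every $B\in\operatorname{End}(V)$ there are $g_1,g_2,g_3\in G$ such that $\pi(g_1)+\pi(g_2)+\pi(g_3)+B$ is invertible.

*Proof.* Choose $Y\in\mathfrak g$ with a non-zero component in every root space of $\mathfrak g_{\mathbb C}$, and put $K=i\,d\pi(Y)$. A subalgebra of $\mathfrak g_{\mathbb C}$ containing $\mathfrak t$ and $Y$ contains each of these components, so it is all of $\mathfrak g_{\mathbb C}$. Applying this to the annihilator of a vector gives
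$$V_0\cap\ker K=0. \tag{1}$$
We also have the following identity, familiar from the Kempf–Ness theory of minimal vectors:
$$\langle Kv,v\rangle=0\qquad(v\in V_0). \tag{2}$$
Indeed, the left side is unchanged when $Y$ is replaced by its average under $\operatorname{Ad}T$. That average lies in $\mathfrak t$, so it kills $v$.

For real $s$, put $S(s)=e^{sJ}+e^{-sJ}+e^{sK}$, a sum of positive definite operators. We claim that its least eigenvalue tends to infinity as $s\to\infty$.

Otherwise there are $s_j\to\infty$ and unit vectors $v_j\to v$ with $\langle S(s_j)v_j,v_j\rangle$ bounded. Then $v$ is orthogonal to every eigenvector of $J$ with non-zero eigenvalue, so $v\in V_0$. It is also orthogonal to every eigenvector of $K$ with positive eigenvalue. Now (2) forces $Kv=0$, contradicting (1).

Hence $S(s)+B$ is invertible for large $s$. The entire function
$$z\mapsto\det\big(e^{z\,d\pi(X)}+e^{-z\,d\pi(X)}+e^{z\,d\pi(Y)}+B\big)$$
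is therefore non-zero at some $z=is$, and so at some real $z$. For that real $z$, take $g_1=\exp(zX)$, $g_2=\exp(-zX)$ and $g_3=\exp(zY)$. ∎

Proposition 5 and Lemma 4 prove Theorem 1(a).

**Proposition 6.** Suppose also that $\pi$ is irreducible. Put $N=\dim V$ and $m=\dim V_0$, and let $B\in\operatorname{End}(V)$. If $m\le1$ or $m^2\|B\|^2<4N$, then $\pi(g_1)+\pi(g_2)+B$ is invertible for some $g_1,g_2\in G$.

*Proof.* Suppose not. Taking $g_1=k\exp(zX)$ and $g_2=k\exp(-zX)$ and continuing analytically in $z$, we get
$$\det\big(2\cosh(sJ)+\pi(k)^{-1}B\big)=0\qquad(k\in G,\ s\in\mathbb R).$$
Write this in an orthonormal eigenbasis of $J$. Divide each row belonging to an eigenvalue $\lambda\ne0$ by $2\cosh(s\lambda)$, and let $s\to\infty$. The result is
$$\det\big(2I+M(k)\big)=0\qquad(k\in G),$$
where $M(k)$ is the compression of $\pi(k)^{-1}B$ to $V_0$.

If $m=0$, this reads $1=0$. If $m=1$, it says $M(k)=-2$ for all $k$, whereas $\int_GM(k)\,dk=0$. In general it gives $\|M(k)\|_{HS}\ge2$ for the Hilbert–Schmidt norm. But for an orthonormal basis $(e_a)$ of $V_0$, Schur orthogonality gives
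$$\int_G\|M(k)\|_{HS}^2\,dk=\sum_{a,b}\frac{\|Be_a\|^2\|e_b\|^2}{N}\le\frac{m^2\|B\|^2}{N}.$$
So each hypothesis leads to a contradiction. ∎

*Proof of Theorem 1(b).* For $d\ge3$, the representation $H_n$ is irreducible and has dimension $N_n\asymp_d n^{d-2}$. Let $m_n=\dim H_n^T$ and $q=\lfloor d/2\rfloor$.

The $T$-invariant polynomials are freely generated by the $q$ quadrics $x_{2j-1}^2+x_{2j}^2$, together with $x_d$ if $d$ is odd. The homogeneous polynomials of degree $n$ decompose as $\mathcal P_n=H_n\oplus|x|^2\mathcal P_{n-2}$. Hence
$$\sum_n m_nz^n=\begin{cases}(1-z^2)^{1-q},& d\text{ even},\\ (1-z^2)^{1-q}(1-z)^{-1},& d\text{ odd}.\end{cases}$$

For $d=3,4$ we get $m_n\le1$, so no $n$ is degenerate. In general $m_n=O_d(n^{(d-3)/2})$, so $m_n^2/N_n=O_d(1/n)$. Since $\|B_n\|\le r-2$, every degenerate $n$ is at most $C_dr^2$. Apply Lemma 4. ∎

## 4. One generic rotation of $S^2$

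**Proposition 7.** Let $d=3$ and $n\ge1$, and let $B$ be a real operator on $H_n$. Then $\det(\pi_n(g)+B)=0$ for all $g\in SO(3)$ if and only if $B$ is orthogonal and $\det B=-1$.

*Proof.* Write $\pi=\pi_n$. If $B$ is orthogonal with determinant $-1$, then so is $\pi(g)^{-1}B$, which therefore has eigenvalue $-1$.

Conversely, suppose the determinant vanishes on $SO(3)$. By Zariski density it vanishes on $SO(3,\mathbb C)\cong PSL_2(\mathbb C)$. This group acts irreducibly on $H_n$ and preserves the bilinear form $(u,v)=\int uv$.

*Coordinates.* Let $E$ be the raising operator, let $v_0$ be a lowest weight vector, and put $v_a=E^av_0$ for $0\le a\le2n$. Then $(v_a,v_c)\ne0$ exactly when $a+c=2n$. The group contains elements $u_x$, $h_s$ and $w$, for $x\in\mathbb C$ and $s\in\mathbb C^\times$, with
$$\pi(u_x)=e^{xE},\qquad \pi(h_s)v_a=s^{a-n}v_a,\qquad \pi(w)v_a\in\mathbb C^\times v_{2n-a}.$$
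Put $e(x)=e^{xE}v_0$. Its derivatives $e^{(a)}(x)=e^{xE}v_a$ form a basis of $H_n$. Define
$$b(x,y)=(Be(x),e(y)),\qquad \mathbf b=(\partial_x^a\partial_y^c\,b)_{0\le a,c\le 2n}.$$
Let $\tau_j$ be the leading $j\times j$ minor of $\mathbf b$, with $\tau_0=1$.

Let $q=\operatorname{rank}B$. We claim that $\tau_j\not\equiv0$ for $j\le q$. Write $b=\sum_{i=1}^q\phi_i(x)\psi_i(y)$, with both families of polynomials linearly independent. At a point $x$ where the Wronskian of the $\phi_i$ is non-zero, the polynomials $\partial_x^ab(x,\cdot)$ with $a<j$ are linearly independent. Their Wronskian is $\tau_j(x,\cdot)$, which proves the claim.

*The leading coefficient.* Take $g=u_ywh_su_x^{-1}$. Pairing $(\pi(g)+B)e^{(a)}(x)$ with $e^{(c)}(y)$ gives
$$\det\big(\operatorname{diag}(\kappa_as^{a-n})+\mathbf b\big)=0,$$
where the constants $\kappa_a=(\pi(w)v_a,v_a)$ are non-zero and independent of $B$.

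Expand this in principal minors of $\mathbf b$. The minor indexed by $I$ carries the power $s^{\sum_{a\in I}(n-a)}$, and it vanishes if $|I|>q$. If $q\le n$, the highest remaining power comes only from $I=\{0,\dots,q-1\}$, which forces $\tau_q=0$, a contradiction. So $q>n$. The highest power now comes from $\{0,\dots,n-1\}$ and $\{0,\dots,n\}$, and we obtain
$$\tau_{n+1}=\kappa\tau_n\not\equiv0,\qquad\text{where }\kappa=-\kappa_n. \tag{3}$$

*Propagation.* The Desnanot–Jacobi identity gives the classical Toda recurrence
$$\tau_{j+1}\tau_{j-1}=\tau_j\,\partial_x\partial_y\tau_j-\partial_x\tau_j\,\partial_y\tau_j .$$
We claim that $\tau_{n+j}=\kappa^{2j-1}\tau_{n+1-j}$ for $0\le j\le n+1$. The cases $j=0,1$ are (3). For $1\le j\le n$, the recurrence and case $j$ give
$$\tau_{n+j+1}\tau_{n+j-1}=\kappa^{4j-2}\tau_{n+2-j}\tau_{n-j}.$$
Both sides of case $j-1$ are non-zero polynomials, and dividing by it gives case $j+1$.

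Thus $\tau_{2n+1}=\kappa^{2n+1}$ and $\tau_{2n}=\kappa^{2n-1}b$. So $B$ is invertible, and by Cramer's rule the last diagonal entry of $\mathbf b^{-1}$ is $\kappa^{-2}b(x,y)$.

In the basis dual to $(e^{(a)}(x))_a$, the last vector is $e(x)/(v_0,v_{2n})$. So the same entry equals $(B^{-1}e(y),e(x))/(v_0,v_{2n})^2$. The vectors $e(x)$ span $H_n$, so $B^{-1}$ is a scalar multiple of $B^T$. As $I+B$ is singular, $Bv=-v$ for some real $v\ne0$. Hence the scalar is $1$ and $B$ is orthogonal.

Finally, suppose $\det B=1$. Then $\det(-B)=-1$, so by the first paragraph (3) holds for $-B$ as well. This is impossible, since replacing $B$ by $-B$ multiplies $\tau_j$ by $(-1)^j$. ∎

*Proof of Theorem 1(c).* Proposition 7 and Lemma 4 give the criterion. It remains to show that only finitely many $n$ are degenerate.

If $r=2$, then $\det B_n=1$, so none is. Let $r\ge3$. A rotation through $\theta\ne0$ has character $\sin((n+\frac12)\theta)/\sin(\theta/2)$, which is bounded in $n$. Hence
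$$\frac{\operatorname{tr}B_n^TB_n}{2n+1}\longrightarrow\#\{(i,j):i,j\ge2,\ \gamma_i=\gamma_j\}\ge2 .$$
So $B_n$ is not orthogonal for large $n$. ∎

## 5. Proof of Corollary 2

The upper bounds follow from Theorem 1, and from [CGP] when $r=2$. For the lower bounds, put $m=r-1$. By Lemma 4, it suffices to find $m$ rotations for which some $n$ is degenerate with $\ell=1$.

*For $m\ge3$, the matrix $-I_3$ is a sum of $m$ rotations.* For odd $m$, take the non-identity elements of a dihedral rotation group of order $m+1$. For $m=4$ or $6$, rotate through an angle $\theta$ about each vertex of a regular tetrahedron or octahedron. The sum is $\frac m3(1+2\cos\theta)I_3$, which equals $-I_3$ for a suitable $\theta$. For larger even $m$, add copies of the Klein four-group, whose sum is zero.

*Odd $d$ and $m\ge3$.* The number $-1$ is a sum of $m$ complex numbers of modulus one. So $-I_d$ is a sum of $m$ block diagonal rotations. Since $g-I_d$ is singular for every $g\in SO(d)$, the degree $n=1$ is degenerate.

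*$d=4$ and $m\ge3$.* The group $SO(4)$ acts on $H_2\cong\mathbb C^3\otimes\mathbb C^3$ through its quotient $SO(3)\times SO(3)$. Take lifts of elements $(\beta_i,I_3)$ with $\sum\beta_i=-I_3$. Then $B_2=-I$. Every $\pi_2(g)$ has a fixed vector, so $n=2$ is degenerate.

*Even $d\ge4$ and $m\ge4$.* Apply the identities $1=e^{i\pi/3}+e^{-i\pi/3}$ and $0=1+(-1)$ in $2\times2$ blocks. They show that $P=\operatorname{diag}(1,1,0,\dots,0)$, the matrix $I-P$, and every rotation are each a sum of two rotations. Hence
$$P+\operatorname{diag}(-1,1,\dots,1,-1)(I-P)=\operatorname{diag}(1,\dots,1,-1)$$
is a sum of $m$ rotations. It is orthogonal with determinant $-1$, so $n=1$ is degenerate. ∎

## 6. Orbit graphs

Both constructions for Theorem 3 first divide the sphere outside a small invariant set. They then treat the remaining orbits by recursion along trees, which come from a $p$-adic ping-pong argument.

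Identify $S^2$ with $\mathbb C\cup\{\infty\}$ by stereographic projection, with coordinate $w$. We also use the coordinate $\eta=(w-1)/(w+1)$, which differs from $w$ by a rotation. The three coordinate half-turns act as follows.

| half-turn | image of $w$ | image of $\eta$ |
|---|---|---|
| $\mathsf x$ | $1/w$ | $-\eta$ |
| $\mathsf y$ | $-1/w$ | $-1/\eta$ |
| $\mathsf z$ | $-w$ | $1/\eta$ |

Let $G_0,G_1$ be finite rotation groups with a common subgroup $C$. Put $\Gamma=\langle G_0,G_1\rangle$, and let $\Omega\subseteq S^2$ be $\Gamma$-invariant.

The *orbit graph* is the bipartite multigraph whose vertices are the $G_0$-orbits and the $G_1$-orbits in $\Omega$. Its edges are the $C$-orbits $\omega$, with $\omega$ joining $G_0\omega$ to $G_1\omega$. Its components correspond to the $\Gamma$-orbits. A vertex is *free* if its group acts freely on it.

Suppose that $\Omega=D_0\sqcup D_1$, where both sets are $C$-invariant and
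$$gD_i\cap D_i=\varnothing\qquad(g\in G_i\setminus C,\ i=0,1). \tag{4}$$
Call a $G_i$-orbit a *source* if it misses $D_i$.

**Lemma 8.** Each component has at most one cycle. A component containing a source is a tree and contains no other source.

*Proof.* Direct each edge $\omega\subseteq D_i$ towards $G_i\omega$. By (4), each vertex has at most one incoming edge, and a source has none. So a finite connected subgraph with $n$ vertices, $s$ of them sources, has at most $n-s$ edges. Both assertions follow. ∎

## 7. Borel divisions for even $r\ge6$

Let $r=2k$ with $k\ge3$. Define
$$\rho:w\mapsto e^{\pi i/k}w,\qquad t:\eta\mapsto e^{2\pi i/3}\eta,\qquad C=\{1,\mathsf x,\mathsf y,\mathsf z\}.$$
The groups $G_0=\langle\rho,C\rangle$ and $G_1=\langle t,C\rangle$ are dihedral of orders $4k$ and $12$. Groups generated in this way were studied by Radin and Sadun [RS].

Put $v_0=v_{k-1}=\mathsf y$, and $v_j=\mathsf z$ for $0<j<k-1$. Our $2k$ rotations are
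$$\rho^j\quad\text{and}\quad t\,v_j\,\rho^j\qquad(0\le j<k). \tag{5}$$

A *string* is a sequence $a,\rho a,\dots,\rho^{k-1}a$ with $a\ne0,\infty$. Its points carry the labels $v(\rho^ja)=v_j$. Thus its two ends are labelled $\mathsf y$ and its other points $\mathsf z$. Elements of $C$ map strings to strings, possibly reversing their order, so they preserve labels.

It suffices to find a disjoint union of strings $W$ such that
$$p\mapsto t\,v(p)\,p\ \text{ is a bijection from $W$ onto }S^2\setminus W. \tag{6}$$
Indeed, let $A$ be the set of initial points of the strings. Then the sets $\rho^jA$ partition $W$, and the sets $tv_j\rho^jA$ partition its complement.

Being a disjoint union of strings is a condition on each $G_0$-orbit separately. Condition (6) is a condition on each $G_1$-orbit separately.

The non-free $G_0$-orbits are $\{0,\infty\}$ and $O_\pm=\{w^{2k}=\pm1\}$. The non-free $G_1$-orbits are $\{w=\pm1\}$ and $Q_\pm=\{\eta^6=\pm1\}$. Let $\Omega$ be the union of all $\Gamma$-translates of these six sets. It is countable.

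### Outside $\Omega$

On $S^2\setminus\Omega$, take
$$W=\{|\eta|<1\}\cup\{|\eta|=1,\ \operatorname{Im}\eta^6>0\}.$$
This set is invariant under $t$ and $\mathsf x$, and $\mathsf z$ maps it onto its complement.

In the coordinate $w$, it is the open right half-plane together with one point from each pair $\pm w$ on the imaginary axis. So it meets each $\langle\rho\rangle$-orbit in exactly one string.

Since $\mathsf x$ permutes the ends of these strings and $\mathsf y=\mathsf z\mathsf x$, the map $p\mapsto v(p)p$ is a bijection from $W$ onto $\mathsf zW$. Thus (6) holds outside $\Omega$. There $A=W\setminus\rho W$, which agrees with a semialgebraic set.

### The orbit graph of $\Omega$

The set $\Omega$ lies in the projective line over the number field $\mathbb Q(e^{\pi i/(6k)})$. Fix an extension $|\cdot|_2$ of the $2$-adic absolute value to this field. Within $\Omega$, put
$$D_0=\{|w-1|_2\le|2|_2\},\qquad D_1=\{|\eta-1|_2<1\}.$$
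The set $D_0$ is $C$-invariant. The set $D_1$ is its complement, because $\eta-1=-2/(w+1)$.

Every root of unity $\xi\ne\pm1$ satisfies $|\xi-1|_2\ge|2|_2^{1/2}>|2|_2$. Also $|e^{\pm2\pi i/3}-1|_2=1$. These two facts give (4).

The vertices $\{0,\infty\}$, $O_-$ and $\{w=\pm1\}$ are sources. The other non-free vertices are attached to them as follows:

- $Q_+$ is adjacent to $\{0,\infty\}$.
- $O_+$ is adjacent to $\{w=\pm1\}$.
- $Q_-$ is joined by the edge $\{w=\pm i\}$ to $O_-$ if $k$ is odd, and to $O_+$ if $k$ is even.

By Lemma 8, the orbit graph of $\Omega$ consists of three trees. In each of them the non-free vertices form a subtree.

### The non-free vertices

Let $W$ miss $\{0,\infty\}$ and $O_-$, and let $W\cap O_+$ be the string starting at $w=1$. Then (6) holds on $\{w=\pm1\}$.

Index the points of $Q_+\cup Q_-$ by $n\in\mathbb Z/12\mathbb Z$, where $\eta=e^{\pi in/6}$. The points $w=\infty,i,0,-i$ have indices $0,3,6,9$. Moreover $t\mathsf y$ acts by $n\mapsto10-n$, and $t\mathsf z$ by $n\mapsto4-n$. Put

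- $W\cap Q_+=\{2,4,10\}$, with all labels $\mathsf y$;
- $W\cap Q_-=\{1,5,7\}$ for odd $k$, and $\{3,5,7\}$ for even $k$, with all labels $\mathsf z$.

Then (6) holds on $Q_\pm$. These choices agree with the preceding ones. In particular, for even $k$ the point $w=i$ is an interior point of the string in $O_+$.

On each edge at $Q_\pm$, the label is constant. On each edge at $O_\pm$, the label is constant on each $\langle\mathsf x\rangle$-orbit, since such an orbit contains at most one point of $W$.

### The free vertices

Now proceed outwards along the trees. Each new vertex $O$ is free, and $W$ and its labels have been prescribed on exactly one edge $\omega\subset O$. One of the following two steps applies, and each step supplies the hypothesis needed for the next.

*Step 0: $O$ is a $G_0$-orbit, and the points of $W\cap\omega$ have a common label $v$.* Choose $p\in\omega$ and a string $\Sigma$ in which $p$ has label $v$. This is possible because $k\ge3$. The string meets each $C$-orbit in $O$ exactly once, so its four $C$-translates are disjoint.

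Let $W\cap O$ be the union of the strings $c\Sigma$ over those $c\in C$ with $cp\in W\cap\omega$. This extends the prescribed data, and the label is constant on every edge at $O$.

*Step 1: $O$ is a $G_1$-orbit, and the label is constant on each $\langle\mathsf x\rangle$-orbit in $\omega$.* The group $G_1/\langle\mathsf x\rangle\cong S_3$ acts simply transitively on the six $\langle\mathsf x\rangle$-orbits in $O$. Number them so that $\omega=P_1\cup P_2$ and
$$\mathsf z:\ P_1\leftrightarrow P_2,\ P_3\leftrightarrow P_4,\ P_5\leftrightarrow P_6,\qquad t\mathsf z:\ P_2\leftrightarrow P_3,\ P_4\leftrightarrow P_5,\ P_6\leftrightarrow P_1 .$$
Let $v'$ and $v$ be the labels on $P_1$ and $P_2$, chosen arbitrarily where $W$ is empty. Put
$$W\cap P_3=tv(P_2\setminus W),\quad W\cap P_4=P_4,\quad W\cap P_5=\varnothing,\quad W\cap P_6=tv'(P_1\setminus W).$$
Use the label $v$ on $P_3\cup P_4$, and $v'$ on $P_6$. Both $tv$ and $tv'$ are involutions that permute the $P_i$ as $t\mathsf z$ does. Hence (6) holds on $O$. The label is constant on each of the two new edges.

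This defines $W$ on $\Omega$. Every choice can be made using a fixed enumeration of the number field, so the Axiom of Choice is not needed. The resulting set $A$ is a division for the rotations (5), and it differs from a semialgebraic set by a countable set. ∎

## 8. Measurable divisions for $r=4$ and odd composite $r$

Now let $\lambda=(2r+i)/(2r-i)$, and redefine
$$\rho:w\mapsto e^{2\pi i/r}w,\qquad t:\eta\mapsto\lambda/\eta,\qquad C=\{1,\mathsf x\}.$$
Then $G_0=\langle\rho,\mathsf x\rangle$ has order $2r$, and $G_1=\{1,\mathsf x,t,t\mathsf x\}$ is a Klein four-group.

Our rotations will have the form $\rho^jc_j$ for $0\le j<r$, with $c_j\in G_1$. Call $A$ *standard* on a $\Gamma$-invariant set avoiding $0,\infty$ if, within that set, $A$ is $G_1$-invariant and meets each $\langle\rho\rangle$-orbit exactly once. The translates $\rho^jc_jA$ then partition that set, whatever the $c_j$ are.

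### The orbit graph

Choose a Gaussian prime dividing $2r+i$. It lies over a rational prime $p\nmid2r$. Extend its absolute value to an absolute value $|\cdot|_p$ on $\mathbb C$. Then $|\lambda|_p<1$. Put
$$D_0=\{|w-1|_p<1\}=\{|\eta|_p<1\},\qquad D_1=S^2\setminus D_0 .$$
Both sets are $C$-invariant. Distinct $2r$-th roots of unity are at $p$-adic distance $1$, and $tD_1\subseteq D_0$. So (4) holds with $\Omega=S^2$.

The non-free $G_0$-orbits are $\{0,\infty\}$ and $O_\pm=\{w^r=\pm1\}$. The non-free $G_1$-orbits are $\{w=\pm1\}$ and $Q_\pm=\{\eta^2=\pm\lambda\}$.

The vertices $\{0,\infty\}$, $O_-$, $Q_+$ and $Q_-$ are sources, so they lie in four different trees. For odd $r$, the vertices $O_-$, $\{w=\pm1\}$, $O_+$ form a path. For $r=4$, the vertices $O_+$ and $\{w=\pm1\}$ are joined by two edges, which form the only cycle of a fifth component.

Call a component *regular* if all its vertices are free. In such a component the $G_1$-vertices have degree two. Regarding them as edges gives an $r$-regular multigraph $\mathcal G$ on the $G_0$-vertices. Standard sets correspond exactly to perfect matchings of $\mathcal G$.

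Every regular component has a perfect matching. To find one, work outwards from its cycle, or from any vertex if it is a tree, matching each still unmatched vertex to one of its children.

The same procedure gives standard sets on the components of $Q_\pm$, starting with $Q_\pm\subseteq A$. For odd $r$ it also gives one on the component of $O_\pm$, starting with $A\cap O_\pm=\{\pm1\}$.

### A measurable standard set

**Lemma 9.** There is a Borel standard set on a conull $\Gamma$-invariant Borel subset of $S^2$.

We use the augmenting path method of Lyons and Nazarov [LN], which was combined with spectral gap on spheres in [GMP] and extended to non-bipartite graphs in [CL]. We quote two results.

* **Spectral gap** [BG]. Suppose finitely many rotations with algebraic entries generate a dense subgroup of $SO(3)$. Then there is $\varepsilon\in(0,1)$ such that each mean-zero $f\in L^2(S^2)$ is moved by at least $\varepsilon\|f\|$ by one of them.
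* **Removing short augmenting paths** [EL, LN]. Let $M$ be a Borel matching in a measure-preserving Borel graph of bounded degree, and let $U$ be its set of unmatched vertices. For each $L$ there is a Borel matching with no augmenting path of length at most $L$, which differs from $M$ on a vertex set of measure at most $(L+1)\mu(U)$.

*Proof of Lemma 9.* Consider an alternating word $\gamma=g_1h_1\cdots g_lh_l$ with $g_i\in G_0\setminus C$ and $h_i\in G_1\setminus C$. By (4), it maps $D_1$ into $g_1D_0$. The point $w=0$ lies in $D_1$ but not in $g_1D_0$, so $\gamma\ne1$.

A cycle in the orbit graph yields a point fixed by such a word. So after discarding the countably many points with non-trivial stabiliser in $\Gamma$, the graph $\mathcal G$ is an $r$-regular Borel forest. It preserves the probability measure $\mu$ induced on its vertices by surface measure.

*Expansion.* The rotations $\rho$ and $t\rho t$ have algebraic entries, order $r\ge4$ and different axes. Their product has infinite order, since its powers are alternating words. Every proper closed subgroup of $SO(3)$ is finite or preserves an axis. So they generate a dense subgroup, and the spectral gap applies.

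Identify functions on the vertices of $\mathcal G$ with $G_0$-invariant functions on $S^2$. Averaging over neighbours is the operator $Pf=\Pi(tf)$, where $\Pi$ is the orthogonal projection onto $G_0$-invariant functions. If $f$ is $G_0$-invariant with mean zero, then
$$\varepsilon\|f\|\le\|\rho tf-tf\|\le2\|tf-\Pi tf\|.$$
Hence $\|Pf\|^2\le\theta\|f\|^2$, where $\theta=1-\varepsilon^2/4$.

Let $E$ be a Borel independent set of measure $x$, with neighbourhood $N(E)$. Regularity gives $x\le1/2$. By Cauchy–Schwarz,
$$x^2\le\mu(N(E))\,\|P1_E\|^2\le\mu(N(E))\big(x^2+\theta x(1-x)\big).$$
Thus
$$\mu(N(E))\ge c\,\mu(E),\qquad\text{where } c=\frac{2}{1+\theta}>1. \tag{7}$$

*Augmentation.* Let $M$ be a Borel matching with no augmenting path of length at most $4l+1$. Let $E_j$ be the set of endpoints of alternating walks of even length at most $2j$ that start at an unmatched vertex. Alternating walks do not backtrack, so in a forest they are paths.

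For $j\le l$, the set $E_j$ is independent. To see this, suppose $u,u'\in E_j$ are adjacent. If $uu'\notin M$, join their walks by this edge. If $uu'\in M$, both walks end with this edge, in opposite directions, and we glue them along it. In either case we obtain an augmenting path of length at most $4j+1$, which is excluded.

Since $E_j$ contains all unmatched vertices, every vertex of $N(E_j)$ is therefore matched, and its partner lies in $E_{j+1}$. By (7), $\mu(E_{j+1})\ge c\,\mu(E_j)$. So the unmatched set $E_0$ has measure at most $c^{-l}$.

Construct such matchings $M_l$ successively, using the second quoted result. Then $M_l$ and $M_{l+1}$ differ on a set of measure at most $(4l+6)c^{-l}$, which is summable. By the Borel–Cantelli lemma, they converge almost everywhere to a perfect matching. Finally, discard the $\Gamma$-saturation of the exceptional null set. ∎

On the remaining regular components, whose union is null, choose standard sets using the Axiom of Choice. It remains to choose the $c_j$ and to treat the component of $\{0,\infty\}$. For $r=4$ we must also treat the components of $O_+$ and $O_-$.

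### The remaining components

We take the set of rotations to be $X\cup Yt$, with $X,Y\subseteq G_0$, and write $A'=tA$. The requirement on a $G_0$-orbit $O$ is that
$$\text{the sets } g(A\cap O)\ (g\in X)\ \text{ and }\ g(A'\cap O)\ (g\in Y)\ \text{ partition }O. \tag{8}$$
Call $(A\cap\omega,A'\cap\omega)$ the *state* of a $C$-orbit $\omega$. The identity $A'=tA$ says exactly that if $\omega$ has state $(S,S')$, then $t\omega$ has state $(tS',tS)$.

We work outwards from the non-free vertices. Each new $G_0$-orbit $O$ is free, and the state of exactly one $C$-orbit $\omega\subset O$ is prescribed. Put $\sigma=\rho\mathsf x$, an involution.

**Odd composite $r$.** Choose a divisor $m$ of $r$ with $1<m<r$. Put
$$F=\{\rho^j:m\mid j\}\cup\{\rho^j\mathsf x:m\nmid j\},\qquad Y=\{1,\sigma\},\qquad X=F\setminus Y .$$
The involution $\sigma'=\rho^m\mathsf x$ satisfies $G_0=F\sqcup F\sigma'$, and $Y\sigma=Y$. So for any point $a$ of a free orbit $O$, condition (8) holds with
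$$A\cap O=\{a,\sigma'a\},\qquad A'\cap O=\{a,\sigma'a\}\ \text{ or }\ \{\sigma a,\sigma'a\}. \tag{9}$$
The points $a$, $\sigma a$ and $\sigma'a$ lie in three different $C$-orbits.

At the root $\{0,\infty\}$, use the state $(\varnothing,\{0\})$. It satisfies (8), because $\sigma$ swaps $0$ and $\infty$. We show by induction that each prescribed state has one of the following three forms, and we extend it as indicated.

* For $(\varnothing,\varnothing)$, use the first option in (9), with $\{a,\sigma'a\}$ disjoint from $\omega$.
* For $(\{a\},\{a\})$, use the first option.
* For $(\{a\},\varnothing)$, use the second option.

Every other $C$-orbit in $O$ then has a state of the form $(\varnothing,\varnothing)$, $(\{b\},\{b\})$ or $(\varnothing,\{b\})$. The root's state also has the last of these forms. Passing through $t$ turns each of these into one of the three listed forms, so the recursion continues.

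**The case $r=4$.** Put $X=\{1,\rho\}$ and $Y=\{\rho^2,\rho^2\sigma\}=\{\rho^2,\rho^3\mathsf x\}$. Condition (8) holds in each of the following situations.

* *Type I.* $A'\cap O=\varnothing$, and $A\cap O$ consists of every second point of each $\langle\rho\rangle$-orbit in $O$, these orbits having size four.
* *Type II.* $A\cap O=\varnothing$, the involution $\sigma$ has no fixed point in $O$, and $A'\cap O$ contains exactly one point of each $\langle\sigma\rangle$-orbit.

Use type II on $\{0,\infty\}$ and type I on $O_-$. On $O_+$, use type II with $A'\cap O_+=\{\pm i\}$. This is allowed because $\sigma(w)=i/w$. It is consistent around the cycle, because $A$ and $A'$ both miss $\{w=\pm1\}$.

Then alternate the two types outwards. In a free orbit, the two points of $\omega$ lie in different $\langle\rho\rangle$-orbits and in different $\langle\sigma\rangle$-orbits. So every state $(S,\varnothing)$ extends to type I, and every state $(\varnothing,S)$ extends to type II. Passing through $t$ exchanges these two forms, so the recursion continues.

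In both cases the rotations $X\cup Yt$ have the required form $\rho^jc_j$. The set $A$ is now defined on every component, and it is a division of $S^2$. It is the union of a Borel set and a null set, so it is measurable. Together with Section 7, this proves Theorem 3. ∎
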